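\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pf}{\noindent{\em Proof.} }
\newcommand{\pfbox}{QED\medskip}

\begin{document}

\title{Modular lattices with a spanning frame:\\ Embeddings and identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a spanning von Neumann frame, of whatever finite order,
does not force a modular lattice to embed into the subgroup lattice of
an abelian group. Embeddability can fail even for a single axis of a
frame in a finite Arguesian lattice. On the other hand, an axis of a
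$4$-frame in any modular lattice satisfies all identities of subgroup
lattices of abelian groups.
\end{abstract}

\section{Introduction}

By von Neumann's Coordinatization Theorem \cite{Neu}, a complemented
modular lattice with a spanning frame of order $n\geq 4$ is the lattice
of principal right ideals of a regular ring. In particular, it is
{\em representable}: it embeds into the subgroup lattice of an abelian
group. Baer \cite{Baer} and J\'onsson and Monk \cite{JM} obtained such
results for primary lattices. Day and Pickering \cite{DP} gave a common
generalization. They coordinatize a hyperplane of a frame of order
$n\geq 3$ in an Arguesian lattice, under two additional conditions.
Hutchinson \cite{Hut} needs no form of complementation, but assumes that
every element can be doubled, which provides frames of all orders at once.

These results leave open whether a single frame of sufficiently large
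order is enough. Is there an $n$ such that every modular, or at least
every Arguesian, lattice with a spanning $n$-frame is representable?
We show that there is none, even if only the interval below the first
axis $a_1$ of the frame is to be represented. Call a lattice with a frame
{\em $k$-locally linear} over a field $F$ if the frame and any $k$ further
elements generate a sublattice which embeds into the subspace lattice of
an $F$-vector space. For $k\geq 6$ such a lattice is Arguesian.

\begin{theorem}\label{main}
For all $n\geq 2$, $k\geq 3$ and every field $F$ there is a modular
lattice of finite height with a spanning $n$-frame which is $k$-locally
linear over $F$ and whose interval $[0,a_1]$ is not representable.
The lattice is finite if $F$ is finite.
\end{theorem}

If homomorphic images are admitted, then von Neumann's bound $4$ does
suffice for an axis, with no further hypothesis.

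\begin{theorem}\label{pos}
For every $4$-frame in a modular lattice, the interval $[0,a_1]$
satisfies all identities valid in the subgroup lattices of abelian
groups. Thus it is a homomorphic image of a representable lattice.
\end{theorem}

For the whole lattice, even this weaker conclusion fails in every order.

\begin{theorem}\label{whole}
Let $n\geq 2$ and $k\geq 3$.
\begin{itemize}
\item[(1)] Every projective plane of prime power or infinite order is an
interval of a modular lattice of finite height with a spanning $n$-frame.
The lattice is finite if the plane is finite. In particular, a finite
modular lattice with a spanning $n$-frame need not be Arguesian.
\item[(2)] For every field $F$ with $|F|>2$ there is a modular lattice
of finite height with a spanning $n$-frame, finite if $F$ is finite,
which is $k$-locally linear over $F$ and violates an identity valid in
all lattices of permuting equivalence relations.
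\end{itemize}
\end{theorem}

The examples describe subspaces by bilinear forms. In this description a
frame of order $n$ only involves matrices of rank at most $n$, and on
those the linear structure can be altered. Gluing with a twist goes back
to Hall and Dilworth \cite{HD}. The twist and the identity in
\ref{whole}(2) are Haiman's \cite{Hai}; what is added is the spanning
frame. For \ref{main} the twist comes from the fundamental class of a
$3$-torus, and it is detected by a summation argument of the kind used by
Cai, F\"urer, and Immerman \cite{CFI}. The proof of \ref{pos} combines
addition of relations (cf.\ Mac Lane \cite{ML} and \cite{Hut}) with the
translation of lattice terms into linear equations (cf.\ Hutchinson and
Cz\'edli \cite{HC}).

For background on frames see \cite{Art,Fre,Her84} and the survey
\cite{Her95}. No coordinatization theorem is used in the proofs.

\section{Frames and subspace lattices}

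\subsection{Modular lattices and frames}

We write $a+b$ for joins and $ab$ for meets, and $\cL(M)$ for the lattice
of subgroups resp.\ subspaces of $M$. In a modular lattice with $0$, if
$ab=0$ then $x\mapsto x+b$ is a lattice embedding of $[0,a]$. A lattice
is modular if it carries a strictly monotone integer valued function with
\[ \dim x+\dim y=\dim (x+y)+\dim xy .\]
An {\em $n$-frame} in a lattice with $0$ consists of {\em axes} $a_i$ and
elements $a_{ij}=a_{ji}$, where $1\leq i,j\leq n$ and $i\neq j$, such
that for distinct indices
\[ a_i\sum_{j\neq i}a_j=a_ia_{ij}=0,\qquad a_i+a_{ij}=a_i+a_j,\qquad
a_{il}=(a_i+a_l)(a_{ij}+a_{jl}). \]
It is {\em spanning} if $\sum_i a_i=1$. With unit vectors $e_i$, the
subspaces $Fe_i$ and $F(e_i-e_j)$ form the canonical spanning frame of
$\cL(F^n)$. We need one standard fact about representations of subspace
lattices.

\begin{lemma}\label{lift}
Let $G$ be a finite set, $A$ an abelian group, and
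$\cL(F^G)\to\cL(A)$ a lattice embedding. Denote by $A_{gh}$ the image
of $F(e_g-e_h)$. Given $p\neq q$ in $G$ and $x\in A_{pq}$, there is a
homomorphism $\alpha:\Z^G\to A$ with $\alpha(e_p-e_q)=x$ and
$\alpha(e_g-e_h)\in A_{gh}$ for all $g,h$.
\end{lemma}
\pf Put $\alpha(e_q)=0$ and $\alpha(e_p)=x$. For any other $g$ we have
$x\in A_{pg}+A_{gq}$, so we may choose $\alpha(e_g)\in A_{gq}$ with
$x-\alpha(e_g)\in A_{pg}$. For distinct $g,h\notin\{p,q\}$ it follows that
$\alpha(e_g-e_h)\in(A_{gq}+A_{hq})\cap(A_{pg}+A_{ph})=A_{gh}$. \pfbox

\subsection{Subspaces as bilinear forms}

Let $T,S$ be finite dimensional $F$-vector spaces. The subspaces of
$T\oplus S^*$ correspond bijectively to the {\em triples} $(U,V,f)$, where
$U\leq T$, $V\leq S$, and $f:U\times V\to F$ is bilinear. The triple
stands for
\[ \{(u,\xi)\mid u\in U,\ \xi|_V=f(u,\cdot)\}, \]
which has dimension $\dim U-\dim V+\dim S$. We have
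$(U,V,f)\leq(U',V',f')$ if and only if
\[ U\subseteq U',\qquad V\supseteq V',\qquad f=f'\mbox{ on }U\times V'. \]
The first two components of the join and of the meet of two triples are
\begin{equation}\label{ops}
\begin{array}{ll}
\mbox{join:}& U+U',\quad
\{v\in V\cap V'\mid f(\cdot,v)=f'(\cdot,v)\mbox{ on }U\cap U'\},\\[1mm]
\mbox{meet:}& \{u\in U\cap U'\mid f(u,\cdot)=f'(u,\cdot)\mbox{ on }V\cap V'\},
\quad V+V'.
\end{array}
\end{equation}
In both cases the form is then determined by the order relation. We put
$c=(0,0,0)$. A triple is below $c$ iff $U=0$, and above $c$ iff $V=0$.

Now let $I,J$ be finite sets and let $T=F^{I\times n}$ and
$S=F^{J\times n}$ be spaces of matrices with $n$ columns. For $u\in T$
and $v\in S$ the product $uv^t\in F^{I\times J}$ has rank at most $n$.
We write $UV^t=\{uv^t\mid u\in U,\,v\in V\}$. For a subspace $E$ of
$F^{I\times J}$ define
\[ K_n(E)=\{(U,V,f)\mid UV^t\subseteq E\}. \]

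\begin{lemma}\label{KE}
$K_n(E)$ is a sublattice of $\cL(T\oplus S^*)$. It has a spanning
$n$-frame which lies in $K_n(0)$ and does not depend on $E$. Passing to
first columns gives an isomorphism of its interval $[0,a_1]$ onto
$K_1(E)$ and leaves the products $uv^t$ unchanged.
\end{lemma}
\pf The first claim follows from (\ref{ops}). For $W\leq F^n$ let $U_W$
consist of the $u$ with rows in $W$, and $V_W$ of the $v$ with rows in
$W^\perp$. Then $U_WV_W^t=0$. Identifying $S^*$ with $S$, the triple
$(U_W,V_W,0)$ is the subspace $(F^I\oplus F^J)\otimes W$. So we have a
$0$-$1$-embedding of $\cL(F^n)$ into $K_n(0)$, and we take the image of
the canonical frame. A triple is below $a_1$ iff all $u\in U$ vanish
outside the first column, $V$ contains all $v$ with vanishing first
column, and $f(\cdot,v)=0$ for these $v$. This gives the last claim.
\pfbox

\section{Gluing constructions}

\subsection{Inserting a plane}

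\begin{lemma}\label{insert}
Let $K$ be a modular lattice of finite height with elements $p<c<q$
such that
\[ [0,q]=[0,c]\cup\{q\},\qquad [p,1]=[p,c]\cup[c,1]. \]
Let $P$ be the subspace lattice of a projective plane, with bounds $p,q$
and with $c$ as a line. Assume that $K$ and $P$ have the same interval
$[p,c]$ and that $K\cap P=[p,c]\cup\{q\}$. Then $K\cup P$ can be made a
modular lattice having $K$ as a $0$-$1$-sublattice and $P$ as an interval.
\end{lemma}
\pf Keep the orders of $K$ and $P$. For $x\in K$ and $y\in P\setminus K$
put $x\leq y$ iff $x\leq yc$, and $y\leq x$ iff $q\leq x$. This is a
partial order, and the joins and meets of $K$ and of $P$ remain least
upper and greatest lower bounds. Extend the height function of $K$ so that
on $P$ it differs from the height in $P$ by a constant. It is strictly
monotone.

It remains to find join and meet, and to verify the dimension formula,
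for $x\in K$ and $y\in P\setminus K$ with $q\not\leq x$. All common lower
bounds are in $K$, so the meet is $x(yc)$. Since $\dim yc=\dim y-1$, the
dimension formula amounts to
\[ \dim(x+y)=\dim(x+yc)+1 .\]
If $x+p\leq c$, then the join is $(x+p)+y$, formed in $P$, and its meet
with the line $c$ is $x+yc$. This gives the formula. Otherwise
$x+p\geq c$. Then the join is $x+q$, and $x+yc=x+c$. From $xq\neq q$ we
get $xq\leq c$, whence $(x+c)q=c$. Thus $x+q$ covers $x+c$. \pfbox

\noindent{\em Proof of Theorem} \ref{whole}(1). Choose a field $F$ whose
cardinality is the order of the plane. Let $|I|=n$ and $|J|=2n$, let $u_0$
be the $n\times n$ unit matrix, and put
\[ E=\{(\alpha u_0\;\;\beta u_0)\mid\alpha,\beta\in F\},\qquad
V_0=\{v\in S\mid v^t\in E\}. \]
For a triple in $K_n(E)$,
\begin{equation}\label{iso}
u_0\in U\mbox{ implies }V\subseteq V_0,\qquad
V\cap V_0\neq 0\mbox{ implies }U\subseteq Fu_0 .
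\end{equation}
Let $K$ arise from $K_n(E)$ by deleting the triples with $U=Fu_0$ and
$V\neq 0$. Consider a deleted $y$. It is incomparable with $c$. Every
$x\in K$ below $y$ has $U=0$, and by (\ref{iso}) every $x\in K$ above $y$
has $V=0$. Hence $y$ is neither a join nor a meet of two elements of $K$.
So $K$ is a sublattice, and it contains $K_n(0)$ and thus the frame.

Put $p=(0,V_0,0)$ and $q=(Fu_0,0,0)$. By (\ref{iso}), the two displayed
conditions of Lemma \ref{insert} hold in $K$. The interval $[p,c]$ is a
projective line over $F$, so we may identify it with a line of the given
plane and apply the Lemma. A non-desarguesian plane of order $9$ yields a
finite lattice which is not Arguesian. \pfbox

\subsection{Charts}

From now on let $C=\{0,\ldots,m-1\}$ with addition modulo $m$. Consider
subspaces $E_\gamma$ $(\gamma\in C)$ of $E\leq F^{I\times J}$. A {\em twist}
is a family of automorphisms $\tau_{\gamma\delta}$ of the lattices
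$K_n(E_\gamma\cap E_\delta)=K_n(E_\gamma)\cap K_n(E_\delta)$ which change
only the third component of a triple, fix the elements of $K_n(0)$, and
satisfy
\[ \tau_{\gamma\gamma}=\mathrm{id},\qquad
\tau_{\gamma\delta}\tau_{\delta\eta}=\tau_{\gamma\eta}
\mbox{ on }K_n(E_\gamma\cap E_\delta\cap E_\eta). \]
Given a twist, take disjoint copies $L_\gamma$ of the $K_n(E_\gamma)$ and
identify $x\in L_\delta$ with $\tau_{\gamma\delta}x\in L_\gamma$ whenever
this is defined. Let $L$ be the resulting set. The $L_\gamma$ are subsets
of $L$, called {\em charts}. The components $U,V$ of an element of $L$ are
well defined, and the element is in $L_\gamma$ iff
$UV^t\subseteq E_\gamma$.

\begin{lemma}\label{charts}
Assume that each matrix of rank at most $n$ in $E$ belongs to $E_\gamma$
for all but at most $r$ indices $\gamma$. Let $k\geq 3$ and $m>4rk$. Then
$L$ is a modular lattice of finite height with the charts as sublattices.
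It has a spanning $n$-frame and is $k$-locally linear over $F$. It is
finite if $F$ is finite.
\end{lemma}
\pf Consider an element with components $U,V$. Fix bases of $U$ and $V$,
and let $u$ and $v$ be the sums of independent, uniformly chosen subsets
of these bases. A nonzero linear form is nonzero on such a sum with
probability at least $1/2$. Hence a nonzero bilinear form is nonzero on
$(u,v)$ with probability at least $1/4$. So, if
$UV^t\not\subseteq E_\gamma$, then $uv^t\notin E_\gamma$ with probability
at least $1/4$. Taking expectations, there are at most $4r$ such $\gamma$.

Thus any $k$ elements lie in a common chart. Define the join and meet of
two elements in any chart containing both. This does not depend on the
chart, since the $\tau_{\gamma\delta}$ are automorphisms of sublattices.
The axioms of modular lattices have three variables, so they hold in $L$.
The frame of Lemma \ref{KE} lies in all charts, which gives $k$-local
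linearity. Finally, $\dim U-\dim V$ is strictly monotone. \pfbox

Both of our twists use the step functions $\chi_\gamma:C\to\{0,1\}$, where
$\chi_\gamma(i)=1$ iff $0\leq i<\gamma$. For $\gamma\notin\{i-1,i\}$ we have
\begin{equation}\label{step}
\chi_\gamma(i)-\chi_\gamma(i-1)=
\begin{cases}1&\mbox{if }i=0,\\0&\mbox{otherwise.}\end{cases}
\end{equation}
In particular, $\chi_\gamma-\chi_\delta$ takes equal values at cyclically
consecutive elements of $C\setminus\{\gamma,\delta\}$.

\subsection{Twisting along a cycle}

{\em Proof of Theorem} \ref{whole}(2). Let $m>8k$ and
$\lambda\in F\setminus\{0,1\}$. Put $I=J=C\times\{1,\ldots,n\}$. Let $E$
consist of the Kronecker products $z\otimes 1_n$, where
$z\in F^{C\times C}$ and $z(i,j)=0$ unless $j\in\{i,i+1\}$. Define
$E_\gamma$ by the vanishing of row $\gamma$ of $z$.

If $z\otimes 1_n\neq 0$ has rank at most $n$, then its rank is $n$ and $z$
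has rank $1$. So $z$ has one nonzero row, or two consecutive ones, and we
may take $r=2$. If also $z\otimes 1_n\in E_\gamma\cap E_\delta$, then
$\chi_\gamma-\chi_\delta$ has a constant value $\varepsilon(z)$ on the
indices of these rows.

Call a triple in $K_n(E)$ {\em proper} if $UV^t\neq 0$. If $uv^t\neq0$ in
such a triple, then $u$ and $v$ have rank $n$. It follows that $u'v^t\neq0$
for all nonzero $u'\in U$, and then that $u'v'^t\neq 0$ for all nonzero
$u'\in U$, $v'\in V$. For a proper triple in $K_n(E_\gamma\cap E_\delta)$,
the value of $\varepsilon$ is the same for all these products. Indeed, if
$\varepsilon(z)\neq\varepsilon(z')$, then $\chi_\gamma-\chi_\delta$ is not
constant on the nonzero rows of $z+z'$, so this sum has rank greater than
$1$. Hence $\varepsilon$ is unchanged if just one of the two factors is
changed.

Let $\tau_{\gamma\delta}$ multiply the form of a proper triple by
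$\lambda^\varepsilon$ and fix all other triples. To see that it preserves
and reflects the order, consider two triples with $U\subseteq U'$ and
$V\supseteq V'$, at least one of them proper. If $U=0$ or $V'=0$, there is
no condition on the forms. Otherwise $UV'^t\neq0$, so both are proper with
the same $\varepsilon$. The exponents add under composition. Thus we have
a twist, and Lemma \ref{charts} provides the lattice $L$.

Consider Haiman's identity \cite{Hai}
\[ x_0\Big(y_0+\prod_{i=1}^{m-1}(x_i+y_i)\Big)\leq
x_{m-1}+(y_0+y_{m-1})\sum_{i=1}^{m-1}(x_{i-1}+x_i)(y_{i-1}+y_i). \]
It holds for permuting equivalences: if $(a,b_0)$ is in the left side,
there are $b_1,\ldots,b_{m-1}$ and $a'$ with $a\,x_i\,b_i\,y_i\,a'$ for all
$i$, and the sequence $a,b_{m-1},\ldots,b_0$ shows that $(a,b_0)$ is in
the right side.

To refute it in $L$, identify a column $a\in F^C$ with $a\otimes 1_n$, both
in $T$ and in $S$. Let $D\leq F^C$ consist of the vectors with coordinate
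sum $0$. Define, in any chart $\gamma\neq i$,
\[ x_i=(Fe_i,\,Fe_i+Fe_{i+1},\,0),\qquad y_i=(Fe_i,\,Fe_i+Fe_{i+1},\,f_i), \]
where $f_i(e_i,e_i)=f_i(e_i,e_{i+1})=\lambda^{\chi_\gamma(i)}$. This is
compatible with the twist. By (\ref{ops}),
\[ x_i+y_i=(Fe_i,\,F(e_i-e_{i+1}),\,0)=y_i+(0,D,0), \]
so the left side equals $x_0$.

In a chart $\gamma\notin\{i-1,i\}$, both $x_{i-1}+x_i$ and $y_{i-1}+y_i$
have the components $Fe_{i-1}+Fe_i$ and $Fe_i$. The form of the first is
$0$. That of the second has the values $\lambda^{\chi_\gamma(i-1)}$ at
$(e_{i-1},e_i)$ and $\lambda^{\chi_\gamma(i)}$ at $(e_i,e_i)$. For
$i\neq0$ these agree by (\ref{step}), so the meet is below $(D,0,0)$. Hence
the right side is below
\[ x_{m-1}+(y_0+y_{m-1})(D,0,0). \]
For $i=0$ the two values are $1$ and $\lambda$. So this element is
$(Fe_{m-1}+Fe_0,\,Fe_0,\,f)$ with $f(e_{m-1},e_0)=0$ and
$f(e_0-e_{m-1},e_0)=\lambda-1$. Since $f(e_0,e_0)\neq0$, it is not above
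$x_0$. \pfbox

\subsection{Twisting along a torus}\label{torus}

The alterations made so far concern only matrices of rank exactly $n$, so
they do not affect an axis. To affect an axis we must twist on matrices of
rank $1$, in a way which remains consistent up to rank $n$.

Let $m>648nk$ be even and $I=J=G=C^3$. Call $g=(g_1,g_2,g_3)$ and $h$ in
$G$ {\em close} if $g_i-h_i\in\{0,1,-1\}$ modulo $m$ for $i=1,2,3$. Let $E$
consist of the $z\in F^{G\times G}$ such that
\begin{quote}
$z(g,h)=0$ unless $g$ and $h$ are close, and all row sums and all column
sums of $z$ are $0$.
\end{quote}
Define $E_\gamma$ by the vanishing of all rows and columns whose index has
$\gamma$ as one of its coordinates.

Each row of $z\in E$ has at most $27$ nonzero entries. If $z$ has rank at
most $n$, then its row space is spanned by $n$ rows, so it has at most
$27n$ nonzero columns. Likewise it has at most $27n$ nonzero rows. Thus
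the hypothesis of Lemma \ref{charts} holds with $r=162n$.

For $z\in E_\gamma\cap E_\delta$ choose $\eta$ with $z\in E_\eta$ and put
\[ \theta_{\gamma\delta}(z)=\sum_{g,h}z(g,h)\,
(\chi_\gamma-\chi_\delta)(g_1)\,\chi_\eta(g_2)\,\chi_\eta(h_3). \]

\begin{lemma}\label{theta}
The value $\theta_{\gamma\delta}(z)$ does not depend on $\eta$. The map
$\theta_{\gamma\delta}$ is linear on $E_\gamma\cap E_\delta$, and
$\theta_{\gamma\delta}+\theta_{\delta\eta}=\theta_{\gamma\eta}$ on
$E_\gamma\cap E_\delta\cap E_\eta$.
\end{lemma}
\pf Let also $z\in E_{\eta'}$. Put $\varphi=\chi_\gamma-\chi_\delta$ and
$\varphi'=\chi_\eta-\chi_{\eta'}$. If $z(g,h)\neq0$, then
$\varphi(g_i)=\varphi(h_i)$ and $\varphi'(g_i)=\varphi'(h_i)$ for all $i$,
by (\ref{step}). So the difference of the two values is
\[ \sum_{g,h}z(g,h)\,\varphi(h_1)\varphi'(h_2)\chi_\eta(h_3)
+\sum_{g,h}z(g,h)\,\varphi(g_1)\chi_{\eta'}(g_2)\varphi'(g_3). \]
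The first sum vanishes since the column sums do, and the second since the
row sums do. For linearity take $\eta=\gamma$. For the last claim use the
same $\eta$ in all three terms. \pfbox

It follows that
\[ \tau_{\gamma\delta}(U,V,f)=(U,V,f'),\qquad
f'(u,v)=f(u,v)+\theta_{\gamma\delta}(uv^t), \]
defines a twist. Let $L^{(n)}$ be the lattice provided by Lemma
\ref{charts}. Once $m$ is fixed, the spaces $E_\gamma$ and the maps
$\theta_{\gamma\delta}$ do not depend on $n$. By Lemma \ref{KE}, the
interval $[0,a_1]$ of $L^{(n)}$ is therefore isomorphic to $L^{(1)}$,
formed with the same $m$. So Theorem \ref{main} reduces to the following.

\begin{proposition}\label{nonrep}
$L^{(1)}$ is not representable.
\end{proposition}

\subsection{Failure of representability}

In this subsection $n=1$, so $T=S=F^G$. Regard $G$ as the vertex set of the
$3$-torus subdivided into $m^3$ unit cubes. Orient the cubes coherently and
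the unit squares arbitrarily, and let $[Q:\sigma]$ be the coefficient of
the square $\sigma$ in the boundary of the cube $Q$. Each $\sigma$ is a
face of exactly two cubes $\sigma^+$ and $\sigma^-$, where
$[\sigma^\pm:\sigma]=\pm1$. Let $Z_Q\leq\Z^G$ and $D_Q\leq F^G$ consist of
the vectors with coordinate sum $0$ supported by the vertices of $Q$.

Since $m$ is even, the parity of $g_1+g_2+g_3$ divides the vertices into
even and odd ones. Let the boundary of $\sigma$ run through $g,h,g',h'$,
with $g,g'$ even, and put
\[ u_\sigma=e_g-e_{g'},\qquad v_\sigma=e_h-e_{h'}. \]
We read these vectors over $\Z$ or over $F$, as needed. For every cube $Q$
\begin{equation}\label{cube}
\sum_{\sigma\subset Q}[Q:\sigma]\;u_\sigma\otimes v_\sigma=0
\quad\mbox{ in }Z_Q\otimes\Z^G .
\end{equation}
Namely, consider the additive map on $1$-chains which sends the edge
directed from an even $g$ to an odd $h$ to $e_g\otimes e_h$. It sends
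$\partial\sigma$ to $u_\sigma\otimes v_\sigma$. Now use
$\partial\partial Q=0$ and the fact that $Z_Q\otimes\Z^G$ embeds into
$\Z^G\otimes\Z^G$.

The elements $p_\sigma=(0,Fv_\sigma,0)$ and $q_\sigma=(Fu_\sigma,0,0)$ bound
an interval of height $2$ which has $c$ as an atom.

\begin{lemma}\label{family}
There are elements $X_Q=(D_Q,D_Q,f_Q)$ of $L^{(1)}$, one for each cube, such
that the atoms
\[ X_\sigma^\pm=X_{\sigma^\pm}\,q_\sigma+p_\sigma \]
of $[p_\sigma,q_\sigma]$ are different from $c$, and
$X_\sigma^+\neq X_\sigma^-$ holds for exactly one square $\sigma=\sigma_0$.
\end{lemma}
\pf Let the vertices of $Q$ have first coordinates $s$ and $s+1$. If
$\gamma$ is not a coordinate of any vertex of $Q$, then
$D_QD_Q^t\subseteq E_\gamma$. In such a chart put
$f_Q=\chi_\gamma(s)\,\psi$, where
\[ \psi(u,v)=\Big(\sum_g u(g)\chi_\gamma(g_2)\Big)
\Big(\sum_h v(h)\chi_\gamma(h_3)\Big). \]
By (\ref{step}), $\psi$ does not depend on $\gamma$ for $u,v\in D_Q$, and
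$\theta_{\gamma\delta}(uv^t)=(\chi_\gamma-\chi_\delta)(s)\,\psi(u,v)$. So
$X_Q$ is a well defined element of $L^{(1)}$.

Given $\sigma$, use a chart which is admissible for both of its cubes. By
(\ref{ops}), $X_\sigma^\pm$ has the components $Fu_\sigma$ and $Fv_\sigma$,
and its form is the restriction of $f_{\sigma^\pm}$. By (\ref{step}), the
two cubes have the same factor $\chi_\gamma(s)$ unless $\sigma$ lies in the
plane $g_1=0$. In that case the factors differ by $1$. Let such a $\sigma$
have second coordinates $i-1,i$ and third coordinates $j-1,j$. Since
$u_\sigma$ and $v_\sigma$ are its diagonals,
\[ \psi(u_\sigma,v_\sigma)=\pm\big(\chi_\gamma(i)-\chi_\gamma(i-1)\big)
\big(\chi_\gamma(j)-\chi_\gamma(j-1)\big). \]
This is nonzero precisely for $i=j=0$. \pfbox

\noindent{\em Proof of Proposition} \ref{nonrep}. Assume that $L^{(1)}$ is a
sublattice of $\cL(A)$ for an abelian group $A$. Apply Lemma \ref{lift} to
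the embedding $W\mapsto(W,0,0)$. We get $\alpha:\Z^G\to A$ such that
$\alpha(u_\sigma)\in q_\sigma$ for all $\sigma$,
$\alpha(u_{\sigma_0})\notin c$, and
\[ \alpha(Z_Q)\subseteq(D_Q,0,0)=X_Q+c\quad\mbox{ for all }Q. \]
Since $Z_Q$ is free, there are homomorphisms $\beta_Q:Z_Q\to c$ with
$\alpha(u)+\beta_Q(u)\in X_Q$ for $u\in Z_Q$. Put
\[ x_\sigma^\pm=\alpha(u_\sigma)+\beta_{\sigma^\pm}(u_\sigma),\qquad
y_\sigma=x_\sigma^+-x_\sigma^-
=\beta_{\sigma^+}(u_\sigma)-\beta_{\sigma^-}(u_\sigma). \]
Then $x_\sigma^\pm\in X_{\sigma^\pm}\cap q_\sigma\subseteq X_\sigma^\pm$ and
$y_\sigma\in c$. For $\sigma\neq\sigma_0$ it follows that
$y_\sigma\in X_\sigma^+\cap c=p_\sigma$. For $\sigma=\sigma_0$ we have
$y_\sigma\notin p_\sigma$. Otherwise we would get
$x_\sigma^+\in X_\sigma^+\cap X_\sigma^-=p_\sigma$, and so
$\alpha(u_{\sigma_0})\in c$.

Let $B=\mathrm{Hom}(c,\Q/\Z)$. Since $\Q/\Z$ is an injective cogenerator,
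taking annihilators is a dual lattice embedding of $\cL(c)$ into $\cL(B)$.
Sending $W$ to the annihilator of $(0,W,0)$ thus embeds $\cL(F^G)$ into
$\cL(B)$. Some character vanishes on $p_{\sigma_0}$ but not on
$y_{\sigma_0}$. So Lemma \ref{lift} gives $\kappa:\Z^G\to B$ such that
$\kappa(v_\sigma)$ vanishes on $p_\sigma$ for all $\sigma$, and
$\kappa(v_{\sigma_0})(y_{\sigma_0})\neq0$. Now
\[ 0\neq\sum_\sigma\kappa(v_\sigma)(y_\sigma)
=\sum_Q\sum_{\sigma\subset Q}[Q:\sigma]\;
\kappa(v_\sigma)\big(\beta_Q(u_\sigma)\big). \]
But $(u,v)\mapsto\kappa(v)(\beta_Q(u))$ is biadditive on $Z_Q\times\Z^G$, so
each inner sum vanishes by (\ref{cube}). This contradiction proves the
Proposition, and with it Theorem \ref{main}. \pfbox

\section{Equational theory}

\subsection{Addition of relations}

Fix a $4$-frame in a modular lattice. Throughout this subsection $i,j,l$
are the indices $2,3,4$ in some order. Put
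\[ d=a_1,\qquad h=a_{23}+a_{24}+a_{34},\qquad o=d+h,\qquad
R=[h,\;d+a_2+a_3+a_4]. \]
The frame relations give $h=a_{ij}+a_{jl}$, $h+a_j=a_2+a_3+a_4$, and
\[ a_{jl}(d+a_i+a_j)=0,\qquad h(d+a_i+a_j)=a_{ij},\qquad h(d+a_j)=0. \]
Hence $x\mapsto x_j=x(d+a_j)$ is an isomorphism of $R$ onto $[0,d+a_j]$, and
$x=x_j+h$. For $x,y\in R$ define
\[ x\oplus_{ij}y=(x_i+a_j)(y_j+a_i)+h. \]
For the canonical frame of $\cL(A^4)$, the members of $R$ are the additive
binary relations on $A$, and $\oplus_{ij}$ is their pointwise sum.

For $z\leq d$ put $z^\circ=z+h$, so that $(z^\circ)_j=z$ and $d^\circ=o$. By
independence of the axes,
\begin{equation}\label{restr}
x\oplus_{ij}z^\circ=x_i(z+a_i)+h,\qquad x\oplus_{ij}o=x,\qquad
z^\circ\oplus_{ij}z'^\circ=(zz')^\circ .
\end{equation}

\begin{lemma}\label{monoid}
The operation $\oplus=\oplus_{ij}$ does not depend on $i,j$. It is monotone,
commutative, and associative, with neutral element $o$.
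\end{lemma}
\pf Monotonicity and $x\oplus_{ij}y=y\oplus_{ji}x$ are obvious. For
$x,y,t\in R$ let
\[ s=(x_i+a_j+a_l)(y_j+a_i+a_l)(t_l+a_i+a_j)+h. \]
Put $w=(y_j+a_l)(t_l+a_j)$ and $u=w+h=y\oplus_{jl}t$. Since
$a_i(d+a_j+a_l)=0$, the meet of the last two factors in $s$ is $w+a_i$. Also,
$w+a_{jl}=u(d+a_j+a_l)=u_j+a_{jl}$. By modularity and $a_{jl}(d+a_i+a_j)=0$,
\begin{align*}
(x_i+a_j+a_l)(w+a_i)+a_{jl}&=(x_i+a_j+a_{jl})(u_j+a_i+a_{jl})\\
&=(x_i+a_j)(u_j+a_i)+a_{jl}.
\end{align*}
So $s=x\oplus_{ij}(y\oplus_{jl}t)$. Now $s$ is symmetric in the pairs $(x,i)$,
$(y,j)$, $(t,l)$. Exchanging the last two and taking $t=o$ gives
$x\oplus_{ij}y=x\oplus_{il}y$. Thus the second index may be changed, and
then so may the first. So all six operations coincide and are commutative.
Associativity follows from the symmetry of $s$. \pfbox

Put $e=a_{12}+h=a_{13}+h$. For $z\leq d$ define
\[ N(z)=o+(e\oplus z^\circ)=o+a_{12}(z+a_2). \]
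The map $z\mapsto a_{12}(z+a_2)$ is an isomorphism of $[0,d]$ onto
$[0,a_{12}]$, and $a_{12}\,o=a_{12}\,d=0$. So $N$ is a lattice embedding of
$[0,d]$ into $R$, with $N(0)=o$.

\begin{lemma}\label{neg}
\begin{itemize}
\item[(1)] The element $e$ has an inverse $-e$ in $(R,\oplus)$. Thus $\nu e$
is defined for $\nu\in\Z$, and $x\mapsto\nu e\oplus x$ is a lattice
automorphism of $R$.
\item[(2)] The interval $[h,N(z)]$ is closed under $\oplus$ and contains
$e\oplus z^\circ$ and $(-e)\oplus z^\circ$.
\end{itemize}
\end{lemma}
\pf Ad 1. Let $w=(a_{13}+a_2)(d+a_{23})$ and $y=(w+a_3)(d+a_2)+h$. Then
$y_2+a_3=w+a_3$ and $e_3=a_{13}$. Since $a_3(a_{13}+a_2)=0$,
\[ y\oplus e=(w+a_3)(a_{13}+a_2)+h=w+h. \]
Moreover, $w+a_{23}=(a_{13}+a_2+a_{23})(d+a_{23})=d+a_{23}$. Hence
$y\oplus e=o$. The map $x\mapsto\nu e\oplus x$ is monotone and has a
monotone inverse.

Ad 2. Write $N=N(z)$. From $N\geq d$ we get $N_j=d+Na_j$, so
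\[ N\oplus N=(d+Na_2+a_3)(d+Na_3+a_2)+h=d+Na_2+Na_3+h\leq N. \]
Let $x=e\oplus z^\circ\leq N$ and $y=(-e)\oplus z^\circ$. By (\ref{restr}),
$x_2+a_2=z+a_2$ and $y_3\leq z+a_3$. For $w=(x_2+a_3)(y_3+a_2)$ this gives
\[ w+a_2=(z+a_2+a_3)(y_3+a_2)\geq y_3. \]
On the other hand $w\leq x\oplus y=z^\circ\leq N$, whence
$w\leq(x_2+a_3)N=x_2+Na_3$. Thus
$y_3\leq(d+a_2+Na_3)(d+a_3)=d+Na_3\leq N$, and $y\leq N$. \pfbox

\subsection{Identities of an axis}

{\em Proof of Theorem} \ref{pos}. Let $p,q$ be lattice terms such that
$p\leq q$ holds in the subgroup lattices of all abelian groups. Fix values
$z_1,\ldots,z_r\in[0,d]$ for the variables, and write $\bar s$ for the
resulting value of a term $s$. We have to show $\bar p\leq\bar q$.

Regard $p$ as a binary tree. Its leaves are the occurrences of variables,
and by a subterm we mean a node of this tree. Let $A$ be the group of all
integer valued functions on the leaves. For $f\in A$ and subterms of $p$
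define elements of $R$ by
\[ \rho_\ell(f)=f(\ell)e\oplus\bar\ell^{\,\circ}\quad\mbox{for a leaf }\ell, \]
\[ \rho_{s+t}(f)=\rho_s(f)+\rho_t(f),\qquad
\rho_{st}(f)=\rho_s(f)\oplus\rho_t(f). \]
Then $\rho_s(f)$ depends only on the values of $f$ on the leaves of $s$, and
\begin{equation}\label{subadd}
\rho_s(f+f')\leq\rho_s(f)\oplus\rho_s(f').
\end{equation}
Indeed, equality holds for leaves. The inductive step for joins uses
monotonicity of $\oplus$, and that for meets also uses commutativity and
associativity.

For $z\leq d$ put
\[ A(z)=\{f\in A\mid\rho_p(f)\leq N(z)\mbox{ and }\rho_p(-f)\leq N(z)\}. \]
We have $\rho_p(0)=\bar p^{\,\circ}\leq o$. So $A(z)$ is a subgroup by
(\ref{subadd}) and Lemma \ref{neg}(2). Since $N$ is an embedding,
$A(zz')=A(z)\cap A(z')$. In particular $A(z)+A(z')\subseteq A(z+z')$. Let
$\hat s$ denote the value of a term $s$ in $\cL(A)$ at
$A(z_1),\ldots,A(z_r)$. By induction, for every term $s$,
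\begin{equation}\label{sound}
A(0)\subseteq\hat s\subseteq A(\bar s).
\end{equation}
A leaf $\ell$ with $f(\ell)=0$ has $\rho_\ell(f)\leq o$, and $[h,N(z)]$ is
closed under $+$ and $\oplus$. This yields
\begin{quote}
$(*)$ If $f$ vanishes outside the leaves of a subterm $s$, and
$\rho_s(\pm f)\leq N(z)$, then $f\in A(z)$.
\end{quote}

Define $g_s\in A$ as follows: $g_\ell$ is the characteristic function of the
leaf $\ell$, $g_{s+t}=g_s+g_t$, and $g_{st}=g_s$. Then $g_s$ vanishes outside
the leaves of $s$, and
\begin{equation}\label{gen}
\rho_s(\nu g_s)=\nu e\oplus\bar s^{\,\circ}\quad\mbox{ for all }\nu\in\Z.
\end{equation}
This follows by induction. For joins use Lemma \ref{neg}(1). For meets use
$\rho_t(0)=\bar t^{\,\circ}$ and (\ref{restr}).

We claim that $g_s\in\hat s$ for every subterm $s$. For leaves this follows
from $(*)$ and Lemma \ref{neg}(2). The step for joins is obvious. For a meet
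$st$, (\ref{gen}) gives
\[ \rho_{st}(\pm(g_s-g_t))=e\oplus(-e)\oplus\bar s^{\,\circ}\oplus
\bar t^{\,\circ}\leq o=N(0). \]
So $g_s-g_t\in A(0)\subseteq\hat t$ by $(*)$ and (\ref{sound}), whence
$g_s\in\hat s\cap\hat t$. This proves the claim.

It follows that $g_p\in\hat p\subseteq\hat q\subseteq A(\bar q)$. By
(\ref{gen}) this implies $e\oplus\bar p^{\,\circ}\leq N(\bar q)$. Hence
$N(\bar p)\leq N(\bar q)$, and $\bar p\leq\bar q$.

Finally, the representable lattices are closed under sublattices and direct
products. So the variety which they generate consists of their homomorphic
images. \pfbox

\subsection{Axioms}

Theorem \ref{main} also shows that the Arguesian law cannot be replaced by
any finite list of stronger axioms.

\begin{corollary}
Let $n\geq 2$ and treat the elements of a spanning $n$-frame as constants.
Among modular lattices with such a frame, neither representability of the
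lattice nor representability of $[0,a_1]$ can be characterized by finitely
many first order axioms.
\end{corollary}
\pf Both classes are closed under substructures. By the \L o\'s--Tarski
Theorem, a finite set of axioms could be replaced by a single universal
sentence, with $k\geq3$ variables, say. This sentence would hold in every
$k$-locally linear lattice, contrary to Theorem \ref{main}. \pfbox

\section{Discussion}

Let $\cA_n$ be the class of lattices which embed into $[0,a_1]$ for some
$n$-frame in a modular lattice. These classes form a descending chain, and
all contain the representable lattices. By Theorem \ref{pos} they generate
one and the same variety for $n\geq4$. By Theorem \ref{main} each of them
contains a finite lattice which is not representable.

\begin{problem}
Is $\cA_{n+1}\neq\cA_n$ for every $n\geq4$?
\end{problem}

The fourth axis enters the proof of Theorem \ref{pos} only through Lemma
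\ref{monoid}. In the construction of the coordinate ring it can be traded
for the Arguesian law \cite{DP}.

\begin{problem}
Does Theorem \ref{pos} hold for $3$-frames in Arguesian lattices?
\end{problem}

The examples for Theorem \ref{whole} rest on matrices of rank $n$, and so
they use all axes of the frame. This leaves room between Theorems \ref{pos}
and \ref{whole}.

\begin{problem}
For an $n$-frame in a modular lattice, $n\geq4$, does the hyperplane
$[0,a_1+\cdots+a_{n-1}]$ satisfy all identities of subgroup lattices of
abelian groups?
\end{problem}

\end{document}
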